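\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}

\newtheorem*{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{que}{Question}
\newtheorem{quest}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Calabi--Yau manifolds of every odd dimension with fundamental group of prime order}
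\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Calabi--Yau manifolds with fundamental group of order $5$, $7$ and $11$ in every odd dimension $\geq 3$, as well as infinite series with fundamental group of order $13$, $17$ and $19$. They arise from fixed loci of non-symplectic automorphisms of moduli spaces of sheaves on K3 surfaces.
\end{abstract}

\maketitle

\section{Introduction}

By the Beauville--Bogomolov theorem \cite{b1}, compact K\"ahler manifolds with vanishing first Chern class are obtained from tori, hyperk\"ahler manifolds and simply connected Calabi--Yau manifolds by forming products and quotients by free actions of finite groups. It is not known which groups can act freely on a factor of the last kind. In even dimension the equality $\chi(\cO)=2$ leaves room only for $\bZ/2$. In odd dimension $\chi(\cO)$ vanishes and gives no information.

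What is known in odd dimension comes mostly from examples, beginning with the quintic threefold and its generalizations \cite{b2,b3}. For threefolds there are many more, see for instance \cite{gp,braun}. The first case of the problem is to decide which primes can divide the order of the group:

\begin{que}
For which odd primes $p$ and odd integers $d\geq 3$ does there exist a Calabi--Yau manifold of dimension $d$ with fundamental group $\bZ/p$?
\end{que}

The classical examples are quotients of complete intersections of hypersurfaces of degree $p$, and their dimensions satisfy $p-1\mid d+1$; see \cite{bps} for recent work on quotients of Fermat type. I am not aware of any previous example with $d\geq 5$ and $p>d+2$. We answer the question completely for $p\leq 11$. For each larger prime finitely many dimensions remain undecided.

\begin{theo}[Corollary \ref{maincor}]
Let $p$ be an odd prime and $d\geq 3$ an odd integer. A Calabi--Yau manifold of dimension $d$ with fundamental group $\bZ/p$ exists in each of the following cases:

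(i) $p\leq 11$;

(ii) $p\in\{13,17,19\}$ and $1-d$ is a quadratic non-residue modulo $p$;

(iii) $d\geq 3p^{3/2}$.
\end{theo}

Our main interest is in $d\geq 5$. For example, the groups $\bZ/11$ and $\bZ/19$ occur for fivefolds, and $\bZ/p$ occurs for sevenfolds for every odd prime $p\leq 19$.

Part (iii) is an elementary variation on the classical construction. The other two parts rest on the fact that a duality which is not equivariant can be lost on passing to invariants. Let $D$ be a smooth curve of genus at least $2$ on a K3 surface $S$. Line bundles on the smooth members of $|D|$ fill an open part of a compact symplectic manifold $N$, and the symplectic form makes the deformations of the curve dual to those of the line bundle. Suppose that $G=\bZ/p$ acts on $S$, freely on $D$, and multiplies the $2$-form by a non-trivial character. If $D/G$ has genus $k+1$, then the line bundle has $k+1$ invariant deformations, while the curve has only $k$. The fixed locus $N^G$ thus has a component of odd dimension $2k+1$, and the choice of a linearization of an invariant sheaf defines an \'etale cover of this component of degree $p$.

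We show that this component is a Calabi--Yau manifold (Theorem \ref{main}). Its first Chern class vanishes by the Lefschetz--Riemann--Roch formula, because $D$ avoids the fixed points of $G$. Tori and products are excluded by means of the fibration in Jacobians. The curves $D$ are produced in Proposition \ref{curves}.

The model for this construction is the case $p=2$ with $S/G$ an Enriques surface. There Kim \cite{kim} related moduli of bundles on $S/G$ to the fixed locus, and Sacc\`a \cite{sacca} obtained odd-dimensional Calabi--Yau manifolds from sheaves supported on curves; see also \cite{y2}. The comparison between equivariant objects and fixed loci is developed in general in \cite{bo}. For odd $p$ the action on $S$ always has fixed points. The new observation is that they do not affect the first Chern class, and that for $p\leq 19$ there are suitable curves of small genus which avoid them.

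{\bf Notation.} All varieties are over $\bC$. A {\it Calabi--Yau manifold} is a smooth connected projective variety of dimension $d\geq 3$ with trivial canonical bundle and finite fundamental group, whose universal cover has $H^i(\cO)=0$ for $0<i<d$. Throughout, $p$ is an odd prime and $G$ is a cyclic group of order $p$ with a generator $\sigma$. For a lattice $\Lambda$ we write $\Lambda^{\vee}$ for its dual and $\Lambda(n)$ for the lattice with the form multiplied by $n$. Root lattices are negative definite, and $U$ is the hyperbolic plane.

\section{Examples in large dimension}

In odd dimension it suffices to construct free actions, by the following standard remark.

\begin{lm}\label{freequot}
If a finite group $\Gamma$ acts freely on a simply connected Calabi--Yau manifold $Y$ of odd dimension $d$, then $Y/\Gamma$ is a Calabi--Yau manifold with fundamental group $\Gamma$.
\end{lm}

\begin{proof}
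We have $1-\dim H^d(Y,\cO)^{\Gamma}=\chi(\cO_{Y/\Gamma})=\chi(\cO_Y)/|\Gamma|=0$, so the volume form of $Y$ is invariant.
\end{proof}

\begin{prop}\label{large}
Let $d\geq 3$ be odd. If $p-1$ divides $d+1$, or if $d\geq 3p^{3/2}$, then there is a Calabi--Yau manifold of dimension $d$ with fundamental group $G$.
\end{prop}

\begin{proof}
Suppose first that we can write
\begin{equation}\label{sum}
d+1=\sum_i a_i(p-a_i),\qquad 1\leq a_i\leq p-1.
\end{equation}
Let $V$ be the regular representation of $G$ and put $Z=\prod_i\Gr(a_i,V)$. The eigenvalues of $\sigma$ on $V$ are distinct, so $Z^G$ is finite. The anticanonical bundle of $Z$ is $\cO(p,\dots,p)$. It is generated by invariant sections, namely by the $p$-th powers of eigenvectors in $H^0(Z,\cO(1,\dots,1))$. Hence a general invariant section defines a smooth divisor $Y$ disjoint from $Z^G$. By adjunction and the Lefschetz hyperplane theorem $Y$ is a simply connected Calabi--Yau manifold of dimension $d$, and Lemma \ref{freequot} applies.

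If $p-1$ divides $d+1$, then (\ref{sum}) holds with all $a_i=1$. In general write $d+1=m(p-1)-2t$ with $0\leq 2t\leq p-3$. By Gauss's theorem on triangular numbers, $t=\binom{a_1}{2}+\binom{a_2}{2}+\binom{a_3}{2}$ for some $a_1,a_2,a_3\geq 1$. Then $\sum(2a_i-1)^2=8t+3<4p$, which gives $a_i\leq p-1$ and
$$a_1+a_2+a_3<\tfrac32+\sqrt{3p}<3\sqrt p.$$
If $d\geq 3p^{3/2}$, this sum is less than $m$. Since $a(p-a)=a(p-1)-2\binom a2$, we obtain (\ref{sum}) by appending $m-a_1-a_2-a_3$ further terms with $a_i=1$.
\end{proof}

\begin{rem}
Equality (\ref{sum}) forces $p\leq d+2$, and it misses some larger dimensions too. For $p=11$ it has no solution when $d=3,5,7,11,13,15$.
\end{rem}

\section{Invariant curves on a K3 surface}

\begin{df}
A {\it $G$-surface} is a projective K3 surface $S$ with an action of $G$ which is non-trivial on $H^0(S,\Omega^2_S)$ and trivial on $\Pic(S)$. An effective divisor on $S$ is {\it free} if it is $G$-invariant and disjoint from the fixed locus $S^G$.
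\end{df}

For a $G$-surface we put $\Lambda=\Pic(S)$. Invariant cohomology classes are orthogonal to the $2$-form, so $\Lambda=H^2(S,\bZ)^G$. This section supplies the input for the main construction:

\begin{prop}\label{curves}
Let $k\geq 1$. Assume that $p\in\{5,7,11\}$, or that $p\in\{13,17,19\}$ and $-2k$ is a quadratic non-residue modulo $p$. Then there is a $G$-surface $S$ containing a smooth connected free curve $D$ such that $D^2=2pk$ and the class of $D$ does not lie in $p\Lambda$.
\end{prop}

Lemmas \ref{linearize} and \ref{smooth} reduce this to a statement about the lattice $\Lambda$. We then verify that statement using the classification of non-symplectic automorphisms.

\begin{lm}\label{linearize}
Let $L$ be a line bundle on a $G$-surface $S$ whose class lies in $p\Lambda^{\vee}$. Then $L$ has a $G$-linearization for which $G$ acts trivially on the fibers over $S^G$.
\end{lm}

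\begin{proof}
The sublattice $\Lambda$ of the unimodular lattice $H^2(S,\bZ)$ is primitive, so the orthogonal projection $H^2(S,\bZ)\to\Lambda^{\vee}$ is surjective. This projection equals $\frac1p\sum_{\gamma\in G}\gamma^*$. Therefore $L\simeq\bigotimes_{\gamma}\gamma^*L'$ as a $C^{\infty}$ line bundle, for some $C^\infty$ line bundle $L'$. Permuting the factors gives a $C^{\infty}$ lift of $\sigma$ to $L$ which has order $p$ and is the identity over $S^G$.

Since $\sigma^*L\simeq L$, there is also a holomorphic lift of $\sigma$, and we may rescale it to have order $p$. The two lifts differ by a function $u:S\to\bC^{\times}$ with $\prod_\gamma\gamma^*u=1$. As $S$ is simply connected, we can write $u=e^h$, and $\sum_{\gamma}\gamma^*h$ is then constant. Its value at a fixed point $x$ is $ph(x)$. Thus $u$ takes a single value on $S^G$, which is a $p$-th root of unity. Rescaling the holomorphic lift once more gives the required linearization.
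\end{proof}

\begin{lm}\label{smooth}
Let $L$ be a nef line bundle on a $G$-surface $S$ with class in $p\Lambda^{\vee}\setminus p\Lambda$ and with $L^2=2pk>0$. Assume that $L\cdot R=0$ for every curve $R\subset S^G$. Then $|L|$ contains a smooth connected free curve.
\end{lm}

\begin{proof}
We begin with two properties of a free divisor $Z$. A curve of negative self-intersection on $S$ is smooth and rational. It is determined by its class, hence is invariant, and so it contains a fixed point. Consequently all components of $Z$ are nef. Next, $\cO(Z)$ is equivariantly isomorphic to $\cO$ near $S^G$. By the holomorphic Lefschetz formula, each $\gamma\neq 1$ has the same alternating trace on the cohomology of these two bundles. Since $H^2(S,\cO)^G=0$, the Riemann--Roch and Kawamata--Viehweg theorems give
\begin{equation}\label{rr}
\dim H^0(S,\cO(Z))^G=1+\frac{Z^2}{2p}\qquad\text{if }Z^2>0.
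\end{equation}

A nef and big line bundle on a K3 surface is globally generated unless it has degree $1$ on some elliptic curve \cite{sd}, \cite[Chapter 2]{huy}. The degree of $L$ on any curve is divisible by $p$, so $L$ is globally generated. Linearize $L$ as in Lemma \ref{linearize}, and let $B\subset|L|$ be the linear system given by $H^0(S,L)^G$. Averaging over $G$ does not change the value of a section at a fixed point, so $B$ has no base points on $S^G$. Since $L$ has degree zero on the fixed curves, a general member $D$ of $B$ is free. By (\ref{rr}) we have $\dim B=k$.

Write $D=P+Z$, where $Z$ is the fixed part of $B$. Both summands are free. By Bertini's theorem on $S/G$ there are two possibilities. Either $P$ is a single reduced $G$-orbit of curves and $P^2>0$, or $B$ is composed with a pencil and $P=P_1+\dots+P_m$ is a sum of $m\geq k$ numerically equivalent such orbits.

Suppose that $P^2=0$. Then the components of $P$ are general fibers $E$ of an elliptic fibration preserved by $G$. If $G$ acted trivially on the base, it would act on these fibers by translations and would preserve the $2$-form. So each $P_i$ consists of $p$ fibers. The number $L\cdot E$ is positive and divisible by $p$, and we get the contradiction
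$$2pk=L^2\geq L\cdot P=mp\,(L\cdot E)\geq kp^2.$$
Hence $P^2>0$, and (\ref{rr}) gives $P^2=L^2$. As $P$ and $Z$ are nef, this forces $P\cdot Z=0$, so $Z=0$ by the Hodge index theorem. If $B$ is composed with a pencil, then $P_1^2\geq 2p$ by (\ref{rr}), so $2pk=m^2P_1^2\geq 2pkm$ and $m=1$. In either case $D$ is a single reduced orbit of curves. It is irreducible, because an orbit of $p$ curves has class in $p\Lambda$.

It remains to prove that $D$ is smooth. Resolve the base points of $B$ by equivariant blow-ups, and let $\widetilde D$ be the strict transform of $D$. This is a smooth curve with a free action of $G$, and its normal bundle has at least $k$ independent invariant sections. By adjunction, multiplication by the $2$-form of $S$ embeds the space of these sections into the eigenspace of $H^0(\widetilde D,\Omega^1_{\widetilde D})$ belonging to a non-trivial character. That eigenspace has dimension $g(\widetilde D/G)-1$. Therefore
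$$g(\widetilde D)-1=p\,(g(\widetilde D/G)-1)\geq pk=p_a(D)-1,$$
and $D$ is smooth.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curves}]
By the classification of Artebani, Sarti and Taki \cite{ast}, there are K3 surfaces with a non-symplectic automorphism of order $p$ having the following invariant lattices and fixed loci. For a very general member of each family the Picard lattice equals the invariant lattice, so we get a $G$-surface.
$$
\begin{array}{c|l|l}
p&\Lambda&S^G\\ \hline
5&H_5\oplus A_4^{\vee}(5)&4\text{ points}\\
7&U(7)\oplus K_7&3\text{ points}\\
11&U(11)&2\text{ points}\\
13&H_{13}\oplus E_8&9\text{ points and one rational curve}\\
17&U\oplus L_{17}&7\text{ points}\\
19&U\oplus K_{19}&5\text{ points}
\end{array}
$$
Here $H_p$ has Gram matrix $\left(\begin{smallmatrix}(p-1)/2&1\\1&-2\end{smallmatrix}\right)$. The lattices $K_p$ and $L_{17}$ are even and negative definite of determinant $p$, of rank $2$ and $4$ respectively.

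We look for $w\in\Lambda^{\vee}\setminus\Lambda$ with $w^2=2k/p$. The group $\Lambda^\vee/\Lambda$ is killed by $p$, so $L=pw$ is then the class of a line bundle, with $L^2=2pk$. After changing the sign and applying reflections in roots we may assume that $L$ is nef. For $p\neq 13$ there are no fixed curves, and Lemma \ref{smooth} will finish the proof.

For $p=5,7,11$ the lattice $\Lambda^{\vee}$ contains vectors $e,f$ with $e^2=f^2=0$ and $e\cdot f=1/p$. This is clear for $p=7,11$. For $p=5$ we have $\Lambda^{\vee}(5)\simeq H_5\oplus A_4$. Choose $u\in H_5$ with $u^2=2$ and roots $\alpha,\beta\in A_4$ with $\alpha\cdot\beta=1$, and take $e=u+\alpha$, $f=e+\beta$. In all three cases $w=ke+f$ has square $2k/p$. It does not lie in $\Lambda$, since $w\cdot e=1/p$.

For $p=13,17,19$ the group $\Lambda^{\vee}/\Lambda$ has order $p$. Let a generator have square $2c/p$ modulo $2\bZ$. The signature of $\Lambda$ is $(1,22-p)$, so Milgram's formula \cite[Appendix 4]{mh} reads
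$$\sum_{x\in\bZ/p}e^{2\pi i cx^2/p}=\sqrt p\,e^{\pi i(p-21)/4}.$$
Comparing with the value of the quadratic Gauss sum, we find that $c$ is a residue for $p=13$ and a non-residue for $p=17,19$. In each case this says that $-2c$ is a non-residue. By the assumption on $k$, some non-zero element of $\Lambda^{\vee}/\Lambda$ therefore has square $2k/p$ modulo $2\bZ$. For $p=17,19$, represent it by a vector orthogonal to $U$ and add a suitable vector of $U$ to obtain $w$.

For $p=13$, represent it by a vector $u\in H_{13}^{\vee}$ with $u^2\geq 2k/13$, and fix a sublattice $D_4\oplus D_4\subset E_8$. By the four squares theorem, the first summand contains a vector $y$ with $y^2=2k/13-u^2$. Put $w=u+y$. Then the nef class $L$ is orthogonal to a root system of type $D_4$. The smooth rational curves orthogonal to $L$ form a basis of the root system of $L^{\perp}\subset\Lambda$. As $D_4$ does not embed into a root system of type $A$, one of these curves meets three others. All four are invariant, so the first has three fixed points and is fixed pointwise. It is thus the unique curve in $S^G$, and Lemma \ref{smooth} applies again.
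\end{proof}

\section{Main construction}

\begin{thm}\label{main}
Let $S$ be a $G$-surface and let $D\subset S$ be a smooth connected free curve with $D^2=2pk>0$, whose class is not divisible by $p$. Let $N$ be the moduli space of sheaves on $S$ with Mukai vector $(0,[D],p)$ that are stable with respect to a generic polarization. Then $N^G$ has a connected component $X$ which is a Calabi--Yau manifold of dimension $2k+1$, and $\pi_1(X)$ surjects onto $\bZ/p$.
\end{thm}

Two lemmas precede the proof. The first will be used to compute $c_1(X)$, and the second to determine the shape of the Beauville--Bogomolov decomposition.

\begin{lm}\label{chern}
Let $S$ be a $G$-surface such that all curves in $S^G$ are rational, and let $M$ be a smooth connected projective variety with trivial action of $G$. Let $\cE$ be a $G$-equivariant coherent sheaf on $S\times M$ whose support is disjoint from $S^G\times\{m\}$ for some $m\in M$. Then the complex $\cK=R\pr_{M*}R\mathcal{H}om(\cE,\cE)$ satisfies
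$$c_1(\cK)=p\cdot c_1(\cK^G)\quad\text{in }H^2(M,\bQ).$$
\end{lm}

\begin{proof}
On a variety with trivial action, an equivariant perfect complex $\mathcal F$ splits into isotypic parts $\mathcal F_{\chi}$. For $\gamma\in G$ put $\ch_{\gamma}(\mathcal F)=\sum_{\chi}\chi(\gamma)\ch(\mathcal F_{\chi})$. If $\gamma\neq 1$, the Lefschetz--Riemann--Roch formula \cite{don,bfq} gives
\begin{equation}\label{lrr}
\ch_{\gamma}(\cK)=\pr_{M*}\left(\ch_{\gamma}(\cE^{\vee}|_{S^G\times M})\cdot\ch_{\gamma}(\cE|_{S^G\times M})\cdot\theta_{\gamma}\right).
\end{equation}
Here duals and restrictions are derived, and $\theta_{\gamma}$ is pulled back from $H^*(S^G,\bC)$.

Both Chern characters on the right restrict to zero on $S^G\times\{m\}$. They have even degree, and $S^G$ has no odd cohomology, so they lie in $H^*(S^G)\otimes H^{\geq 2}(M)$. Hence (\ref{lrr}) lies in $H^{\geq 4}(M)$. The lemma follows by taking the component in $H^2(M)$ of the identity $\sum_{\gamma\in G}\ch_{\gamma}(\cK)=p\cdot\ch(\cK^G)$.
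\end{proof}

\begin{lm}\label{irreducible}
Let $M$ be a smooth connected projective variety of odd dimension with $c_1(M)=0$ in $H^2(M,\bQ)$. Let $f:M\to\bP^k$, $k\geq 1$, be a morphism which is smooth over a dense open subset $B^{\circ}$, with abelian varieties as fibers there. Assume that $f$ has a section over a general line and that $H^0(B^{\circ},R^1f_*\bQ)=0$. Then $\pi_1(M)$ is finite and the universal cover of $M$ is a Calabi--Yau manifold.
\end{lm}

\begin{proof}
By \cite{b1}, $M$ has a finite \'etale cover $M'=T\times Y_1\times\dots\times Y_r$, where $T$ is an abelian variety and each $Y_i$ is simply connected and either Calabi--Yau or irreducible symplectic. Let $f':M'\to\bP^k$ be the induced map, and let $B'\to\bP^k$ be the finite part of its Stein factorization. The section of $f$ over a general line lifts to $M'$, so $B'\to\bP^k$ has a section over this line. The preimage of a general line in $B'$ is irreducible, by Bertini's theorem if $k\geq 2$ and trivially if $k=1$. Hence $B'=\bP^k$.

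A general fiber $A'$ of $f'$ is therefore a connected \'etale cover of a fiber of $f$. It is an abelian variety, and $R^1f'_*\bQ=R^1f_*\bQ$ over $B^{\circ}$. By assumption the restriction $H^1(M',\bQ)\to H^1(A',\bQ)$ is then zero. So the projection $M'\to T$ contracts $A'$ and factors through a rational map from $\bP^k$. It follows that $T$ is a point.

Now $f'^*\cO(1)$ is an exterior product of globally generated line bundles on the $Y_i$. Since $f'$ has connected fibers, it is the product of the contractions defined by these bundles. But $\bP^k$ is not a product of two varieties of positive dimension, so $f'$ factors through one of the projections, say to $Y_1$. Then $Y_2\times\dots\times Y_r$ is a simply connected subvariety of $A'$, and so $r=1$. Finally, $Y_1$ is not symplectic because its dimension is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Mukai vector $(0,[D],p)$ is primitive and its last entry is non-zero. For a generic polarization all semistable sheaves with this vector are therefore stable, and $N$ is a smooth projective variety with a holomorphic symplectic form \cite{mukai,y1}. The polarization is $G$-invariant, as is every class in $\Lambda$, so $G$ acts on $N$. The support morphism $N\to|D|$ is equivariant. Over the locus of smooth curves it is the relative Picard scheme of line bundles with Euler characteristic $p$.

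{\it The component $X$.} The curve $C=D/G$ has genus $k+1$. Let $B\subset|D|$ be the linear system given by $H^0(S,\cO(D))^G$; it is the component of $|D|^G$ containing $D$. By adjunction the bundle $\cO_D(D)$ descends to $\Omega^1_C\otimes\eta$ for a torsion line bundle $\eta$. The latter is non-trivial, because $D$ is connected and $G$ acts non-trivially on the $2$-form. As $H^1(S,\cO)=0$, we obtain
$$\dim B=\dim H^0(C,\Omega^1_C\otimes\eta)=k.$$
Let $B^{\circ}\subset B$ be the open set of smooth free curves. Denote by $\cD\to B^{\circ}$ the universal curve, and put $\cC=\cD/G$ and $J=\Pic^{k+1}(\cC/B^{\circ})$.

A line bundle of degree $k+1$ on $C$ has Euler characteristic $1$, so its pullback to $D$ has Euler characteristic $p$. Pullback thus defines a morphism $J\to N^G|_{B^{\circ}}$ of smooth proper $B^{\circ}$-schemes. It is \'etale, since on relative tangent spaces it is given by the isomorphisms $H^1(C,\cO)\simeq H^1(D,\cO)^G$. Its image is consequently a connected component of $N^G|_{B^\circ}$. Let $X$ be the component of the smooth projective scheme $N^G$ containing this image. Then $X$ maps to $B$, the irreducible open subset $X|_{B^{\circ}}$ equals the image of $J$, and $\dim X=2k+1$.

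{\it The \'etale cover.} \'Etale locally on $X$ there is a universal sheaf $\cE$, unique up to tensoring with a line bundle from the base. The line bundle $\cN=\pr_{X*}\mathcal{H}om(\sigma^*\cE,\cE)$ does not depend on this choice and is therefore defined on all of $X$. Composing an isomorphism $\sigma^*\cE\to\cE$ with its translates by the powers of $\sigma$ gives a trivialization $\cN^{\otimes p}\simeq\cO_X$. Let $M\to X$ be the resulting \'etale $\mu_p$-torsor. Its points are the sheaves in $X$ equipped with a $G$-linearization. A linearized line bundle on a free curve is the same as a line bundle on the quotient, so $M|_{B^{\circ}}=J$. In particular $M$ is connected, and $\pi_1(X)$ surjects onto $\bZ/p$.

{\it The first Chern class.} After pullback to $M$, the local universal sheaves $\cE$ are $G$-equivariant, and the complex $(R\pr_{M*}\cE)^G$ has rank $1$. Scalar automorphisms of $\cE$ thus act trivially on $\cE\otimes\det((R\pr_{M*}\cE)^G)^{-1}$. These normalized sheaves glue to an equivariant universal sheaf on $S\times M$, which we again call $\cE$.

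The curves in $S^G$ are disjoint from $D$, so they have negative self-intersection and are rational. Hence Lemma \ref{chern} applies, with $m$ any point of $J$. By stability and Serre duality, the cohomology sheaves of $\cK$ in degrees $0$ and $2$ are trivial line bundles. The remaining one, in degree $1$, is equivariantly isomorphic to the pullback of $T_N$. Its invariant part is the pullback of $T_X$, which is $T_M$. Since $N$ is symplectic, we get $c_1(\cK)=0$, and so $c_1(M)=-c_1(\cK^G)=0$ in $H^2(M,\bQ)$.

{\it The universal cover.} We check the other hypotheses of Lemma \ref{irreducible} for $f:M\to B\simeq\bP^k$. A general line in $B$ is a pencil of curves, and it has a base point because $D^2>0$. This point gives a section $x$ of $\cC$, and hence a section $\cO((k+1)x)$ of $J$, over an open part of the line. The latter extends to a section of $f$ over the whole line, as $M$ is proper.

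Over $B^{\circ}$ the local system $R^1f_*\bQ$ has fibers $H^1(C,\bQ)$, so it is contained in the local system with fibers $H^1(D,\bQ)$. By the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{del}, every global section of the latter comes from the first cohomology of a smooth compactification of $\cD$. This group vanishes, because $\cD$ is birational to $S\times\bP^{k-1}$.

Thus the common universal cover of $M$ and $X$ is a Calabi--Yau manifold, and so is $X$ by Lemma \ref{freequot}.
\end{proof}

\begin{cor}\label{maincor}
Let $d\geq 3$ be odd. Suppose that $p\leq 11$, or that $p\in\{13,17,19\}$ and $1-d$ is a quadratic non-residue modulo $p$, or that $d\geq 3p^{3/2}$. Then there is a Calabi--Yau manifold of dimension $d$ with fundamental group $\bZ/p$.
\end{cor}

\begin{proof}
Proposition \ref{large} covers the cases $p=3$ and $d\geq 3p^{3/2}$. In the other cases write $d=2k+1$ and apply Theorem \ref{main} to the curve given by Proposition \ref{curves}. The finite group $\pi_1(X)$ has order divisible by $p$, so it has a subgroup of order $p$. By Lemma \ref{freequot}, the corresponding cover of $X$ is the required manifold.
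\end{proof}

\begin{rem}
The proof of Theorem \ref{main} does not use that $p$ is odd. For $p=2$ and $S$ the K3 cover of a very general Enriques surface, $M$ is one of the relative compactified Jacobians studied in \cite{sacca}.
\end{rem}

\section{Limits of the construction and a question}

We conclude by showing that the restrictions in Proposition \ref{curves} cannot be removed by a better choice of the surface or of the curve.

\begin{lm}
Let $S$ and $D$ be as in Theorem \ref{main}, with $p\geq 13$. Then $p\leq 19$ and $-2k$ is a quadratic non-residue modulo $p$.
\end{lm}

\begin{proof}
The orthogonal complement of $\Lambda$ in $H^2(S,\bZ)$ is a non-zero torsion-free $\bZ[\zeta_p]$-module whose rank over $\bZ$ is at most $21$. Hence $p\leq 19$. For $p=13,17,19$ the invariant lattice is always the one listed in the proof of Proposition \ref{curves}, by \cite{ast}. Every line bundle on $S$ admits a linearization, so its restriction to $D$ descends to $D/G$ and has degree divisible by $p$. Therefore $[D]/p$ is an element of $\Lambda^{\vee}\setminus\Lambda$ of square $2k/p$. The computation with Milgram's formula now shows that $-2k$ is a non-residue.
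\end{proof}

In particular, the method gives fivefolds with fundamental group of order $11$ and $19$, but not of order $13$ or $17$. It also gives examples with $p>d+2$ in each of the dimensions $d=5,7,9,11,13$, and in no higher dimension. This leaves the following open:

\begin{quest}
Are there Calabi--Yau manifolds of arbitrarily large dimension $d$ whose fundamental group has order divisible by a prime $p>d+2$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{ast} M. Artebani, A. Sarti, S. Taki, {\it K3 surfaces with non-symplectic automorphisms of prime order}, with an appendix by S. Kond\=o, Math. Z. 268 (2011), 507--533.

\bibitem{bfq} P. Baum, W. Fulton, G. Quart, {\it Lefschetz--Riemann--Roch for singular varieties}, Acta Math. 143 (1979), 193--211.

\bibitem{b1} A. Beauville, {\it Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

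\bibitem{b2} A. Beauville, {\it Some remarks on K\"ahler manifolds with $c_1=0$}, in: Classification of algebraic and analytic manifolds, Progr. Math. 39, Birkh\"auser, 1983.

\bibitem{b3} A. Beauville, {\it A Calabi--Yau threefold with non-abelian fundamental group}, in: New trends in algebraic geometry, London Math. Soc. Lecture Note Ser. 264, 1999.

\bibitem{bo} T. Beckmann, G. Oberdieck, {\it Equivariant categories and fixed loci of holomorphic symplectic varieties}, Algebr. Geom. 9 (2022).

\bibitem{bps} S. Billi, A. J. Palomino, A. Sarti, {\it Quotients of Calabi--Yau generalized Fermat manifolds and log Enriques varieties}, arXiv:2610.21752.

\bibitem{braun} V. Braun, {\it On free quotients of complete intersection Calabi--Yau manifolds}, J. High Energy Phys. 2011, no. 4, 005.

\bibitem{del} P. Deligne, {\it Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{don} P. Donovan, {\it The Lefschetz--Riemann--Roch formula}, Bull. Soc. Math. France 97 (1969), 257--273.

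\bibitem{gp} M. Gross, S. Popescu, {\it Calabi--Yau threefolds and moduli of abelian surfaces I}, Compositio Math. 127 (2001), 169--228.

\bibitem{huy} D. Huybrechts, {\it Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{kim} H. Kim, {\it Moduli spaces of stable vector bundles on Enriques surfaces}, Nagoya Math. J. 150 (1998), 85--94.

\bibitem{mh} J. Milnor, D. Husemoller, {\it Symmetric bilinear forms}, Springer, 1973.

\bibitem{mukai} S. Mukai, {\it Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984), 101--116.

\bibitem{sacca} G. Sacc\`a, {\it Relative compactified Jacobians of linear systems on Enriques surfaces}, Trans. Amer. Math. Soc. 371 (2019), 7791--7843.

\bibitem{sd} B. Saint-Donat, {\it Projective models of K3 surfaces}, Amer. J. Math. 96 (1974), 602--639.

\bibitem{y1} K. Yoshioka, {\it Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001), 817--884.

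\bibitem{y2} K. Yoshioka, {\it Moduli spaces of stable sheaves on Enriques surfaces}, Kyoto J. Math. 58 (2018), 865--914.

\end{thebibliography}

\end{document}
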